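\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\LEM}[1]{{#1}\text{-}\mathrm{LEM}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Alt}{\mathit{Alt}}
\newcommand{\vp}{\varphi}
\newcommand{\lr}{\leftrightarrow}

\title{A short proof of the conservation theorem\\ for semi-classical arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

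\begin{document}
\maketitle

\begin{abstract}
Fujiwara and Kurahashi proved that classical arithmetic $\pa$ is conservative
over $\ha+\LEM{\Sigma_k}$ for a large class of implications, which includes
the formulas in $\Pi_{k+2}$ and the non-prenex formulas in $\E_{k+1}$.
Their proof rests on a prenex normal form theorem for semi-classical
arithmetic. We give a short proof of the full result that uses only classical
prenex normal forms. Just one direction of the equivalence between a formula
and its prenex form is needed constructively, and that direction is an
instance of the conservation theorem for a smaller formula. The semi-classical
normal forms which were an input to the earlier proof become a corollary. We
also derive the optimality of the theorem and its characterizations by axioms
and rules.
\end{abstract}

\section{Introduction}

Every $\Pi_2$ theorem of classical arithmetic $\pa$ is already a theorem of
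intuitionistic arithmetic $\ha$. Friedman's proof of this fact \cite{Fri78}
composes a negative translation with the A-translation, and Leivant
\cite{Lei85} and Ishihara \cite{Ishi00} described wide classes of premises and
conclusions to which such an argument applies. The fact persists at higher
levels if a matching amount of classical logic is added to $\ha$. Berardi
\cite{Ber04} showed this for statements $\forall x\exists y\,P$ with $P$ of
degree $k$, using the excluded middle for formulas of degree $k$; his paper
includes a short proof by Avigad via the A-translation. Fujiwara and Kurahashi
\cite[Theorem 6.14]{FK21} obtained $\Pi_{k+2}$-conservativity, with prenex
premises, from the excluded middle for $\Sigma_k$ formulas. They then extended
it to classes $\Q_{k+1}$ and $\V_{k+1}$ of formulas which need not be prenex
(see Definition \ref{def: classes}):

\begin{theorem}[{\cite[Theorem 3.17 and Corollary 3.19]{FK23}}]
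\label{thm: main}
Let $\psi\in\Q_{k+1}$ and $\vp\in\V_{k+1}$, and let $X$ be a set of sentences
in $\Q_{k+1}$. If $\pa+X\vdash\psi\to\vp$, then
$\ha+\LEM{\Sigma_k}+X\vdash\psi\to\vp$.
\end{theorem}

The special case of $\Pi_{k+2}$-conservativity has a short proof
\cite[Section 8]{FK23}. The real work in Theorem \ref{thm: main} concerns the
formulas that are not prenex. The proof in \cite{FK23} first computes the
translations of all quantifier-free formulas and of all formulas in
$\Sigma_k\cup\Pi_k$. It passes to formulas of degree at most $k$ by the
semi-classical prenex normal form theorem of \cite{FK21}, which corrects that
of \cite{ABHK04}. It then verifies three different properties of the
translation for three classes $\R_{k+1}$, $\J_{k+1}$ and $\Q_{k+1}$. One could
instead treat the formulas of degree at most $k$ as if they were prime, but one
must then first prove them decidable in $\ha+\LEM{\Sigma_k}$, and the known
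route to this is again semi-classical prenex normalization.

In Section \ref{sec: proof}, we prove Theorem \ref{thm: main} without computing
those translations, without semi-classical normal forms, without deciding any
non-prenex formula, and without the third property (the one for $\R_{k+1}$).
The idea is to use conservativity inside the induction that proves it. Let
$\theta\in\J_{k+1}$, and let $\sigma\in\Sigma_{k+1}$ be a \emph{classical}
prenex form of $\theta$. The translation respects classical equivalence, so all
we need constructively is $\sigma\to\theta$. If $\theta$ is $\forall x\vp$ or
$\psi\to\vp$, this amounts to $\sigma\to\vp$ or $\sigma\land\psi\to\vp$. These
are theorems of $\pa$ with the smaller conclusion $\vp$, and the induction
hypothesis applies to them. To our knowledge this step is new. The translation,
its elementary properties and the result for prenex formulas are known, and we
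include their proofs to keep the paper self-contained.

In Section \ref{sec: EU}, we deduce the $\E_{k+1}$-conservativity, together
with the decidability and normal form results just mentioned. In Section
\ref{sec: optimal}, we prove the characterizations in
\cite[Theorem 5.9]{FK23}, which show that $\LEM{\Sigma_k}$ cannot be weakened.
The separate results of \cite{FK23} on $\U_k$-conservativity and on classes of
sentences are not treated here.

\section{Framework}
\label{sec: framework}

The theory $\ha$ is that of \cite[Section 1.3]{Tro73}, with a symbol for each
primitive recursive function, and $\pa$ is its classical version. The prime
formulas are the equations and $\bot$, and $\neg\vp$ stands for $\vp\to\bot$.
In $\ha$, a quantifier-free formula is decidable and equivalent to an equation.

The class $\Sigma_0=\Pi_0$ consists of the quantifier-free formulas,
$\Sigma_{n+1}$ of the formulas $\exists\bar x\,\vp$ with $\vp\in\Pi_n$, and
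$\Pi_{n+1}$ of the formulas $\forall\bar x\,\vp$ with $\vp\in\Sigma_n$. We allow
$\bar x$ to be empty, so that
$\Sigma_n\cup\Pi_n\subseteq\Sigma_{n+1}\cap\Pi_{n+1}$. We fix $k\geq0$ and put
\[
T_k:=\ha+\LEM{\Sigma_k},
\]
where $\LEM{\Sigma_k}$ is the scheme $\vp\lor\neg\vp$ for $\vp\in\Sigma_k$,
free variables being allowed. The {\bf dual} $\theta^\perp$ of a prenex formula
$\theta$ is obtained by interchanging $\forall$ and $\exists$ in the prefix and
negating the matrix. Clearly $\ha$ proves $\neg(\theta\land\theta^\perp)$ and
$\theta^{\perp\perp}\lr\theta$, and $\pa$ proves $\theta\lor\theta^\perp$.

\begin{definition}[cf. \cite{ABHK04,FK21}]
Each formula has a set $\Alt(\vp)$ of {\bf paths}, which are finite alternating
sequences of the signs $+$ and $-$.
\begin{itemize}
\item A prime formula has only the empty path.
\item $\Alt(\vp\land\psi)=\Alt(\vp\lor\psi)=\Alt(\vp)\cup\Alt(\psi)$. The same
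holds for $\vp\to\psi$, after the signs in the paths of $\vp$ are switched.
\item $\Alt(\exists x\vp)$ is obtained by prefixing $+$ to those paths of $\vp$
which do not begin with $+$, keeping the others. The same is done for
$\forall x\vp$ with $-$.
\end{itemize}
The {\bf degree} of a formula is the greatest length of its paths, and $\F_n^+$
is the class of formulas of degree at most $n$. A formula in $\F_n^+$ belongs
to $\E_n^+$ (resp.\ $\U_n^+$) if none of its paths of length $n$ begins with
$-$ (resp.\ $+$). The classes $\F_n,\E_n,\U_n$ consist of the formulas of degree
exactly $n$ in $\F_n^+,\E_n^+,\U_n^+$.
\end{definition}

\begin{definition}[cf. {\cite[Definitions 3.11, 3.13 and 3.15]{FK23}}]
\label{def: classes}
With $P$ prime and $F\in\F_k^+$, the classes $\R_{k+1}$, $\J_{k+1}$, $\Q_{k+1}$
and $\V_{k+1}$ are generated respectively by
\begin{align*}
R&::=F\mid R\land R\mid R\lor R\mid\forall xR\mid J\to R,\\
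J&::=F\mid J\land J\mid J\lor J\mid\exists xJ\mid R\to J,\\
Q&::=P\mid Q\land Q\mid Q\lor Q\mid\forall xQ\mid\exists xQ\mid J\to Q,\\
V&::=J\mid V\land V\mid\forall xV.
\end{align*}
\end{definition}

In particular, $\Sigma_{k+1}\subseteq\J_{k+1}$ and
$\Pi_{k+2}\subseteq\V_{k+1}$. We first recall the ordinary prenex normal form
theorem of classical logic.

\begin{lemma}
\label{lem: PNF}
Over $\pa$, each formula in $\E_n^+$ (resp.\ $\U_n^+$) is equivalent to one in
$\Sigma_n$ (resp.\ $\Pi_n$).
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n\geq1$ and $\theta\in\E_n^+$, the definition
of paths shows:
\begin{enumerate}
\item[(a)] the immediate subformulas of $\theta$ are in $\E_n^+$, except that
the antecedent of an implication is in $\U_n^+$;
\item[(b)] if $\theta$ begins with $\forall$, then all its paths begin with
$-$, so $\theta\in\U_{n-1}^+$.
\end{enumerate}
The dual statements hold for $\U_n^+$. Classically, $\Sigma_n$ is closed under
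$\land,\lor,\exists$, the class $\Pi_n$ is closed under $\land,\lor,\forall$,
and negation interchanges the two. The lemma follows by induction on $n$ with a
subsidiary induction on $\theta$.
\end{proof}

The next lemma is all that we need to know about $\J_{k+1}$. It involves no
intuitionistic reasoning.

\begin{lemma}
\label{lem: J}
Let $\theta\in\J_{k+1}$.
\begin{enumerate}
\item\label{J: prenex} There is $\sigma\in\Sigma_{k+1}$ such that
$\pa\vdash\theta\lr\sigma$.
\item\label{J: sub} The immediate subformulas of $\theta$ are in $\J_{k+1}$,
except that the antecedent of an implication is in $\Q_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{J: prenex}) We have $\F_k^+\subseteq\E_{k+1}^+\cap\U_{k+1}^+$. By Lemma
\ref{lem: PNF} and the closure properties in its proof, the clauses of
Definition \ref{def: classes} keep $\J_{k+1}$ within $\Sigma_{k+1}$ and
$\R_{k+1}$ within $\Pi_{k+1}$, up to equivalence in $\pa$.

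(\ref{J: sub}) The class $\F_k^+$ is closed under subformulas. So, whichever
clause produced a formula in $\J_{k+1}$ or $\R_{k+1}$, its immediate
subformulas lie in the same class, except that an antecedent lies in the other
one. By induction on formulas, this also gives $\R_{k+1}\subseteq\Q_{k+1}$.
\end{proof}

\section{A proof of the conservation theorem from classical prenex forms}
\label{sec: proof}

Let $\ha^*$ and $T_k^*$ be $\ha$ and $T_k$ in the language with a new
propositional symbol $*$. Induction is extended to the new formulas, but
$\LEM{\Sigma_k}$ is not. Write $\nabla\theta$ for $(\theta\to *)\to *$.
Intuitionistically,
\begin{equation}
\label{eq: nabla}
\theta\to\nabla\theta,\qquad
\nabla\theta\land(\theta\to\nabla\eta)\to\nabla\eta,\qquad
\nabla\bot\lr *.
\end{equation}
The second law says that, in proving a formula $\nabla\eta$, we may use a
hypothesis $\nabla\theta$ as if it were $\theta$.

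\begin{definition}[cf. {\cite[Definition 3]{Ishi00}}]
For an $\ha$-formula $\vp$, define $\vp^*$ by $P^*:\equiv\nabla P$ for prime $P$
and
\begin{gather*}
(\vp\land\psi)^*:\equiv\vp^*\land\psi^*,\qquad
(\vp\to\psi)^*:\equiv\vp^*\to\psi^*,\qquad
(\forall x\vp)^*:\equiv\forall x\vp^*,\\
(\vp\lor\psi)^*:\equiv\nabla(\vp^*\lor\psi^*),\qquad
(\exists x\vp)^*:\equiv\nabla\exists x\vp^*.
\end{gather*}
\end{definition}

This is the G\"odel--Gentzen translation with $*$ in the role of falsity, and
it is sound for the usual reason.

\begin{proposition}[cf. {\cite[Proposition 4]{Ishi00}}]
\label{prop: sound}
For every $\ha$-formula $\vp$, we have $\ha^*\vdash\nabla\vp^*\to\vp^*$.
Moreover, $\pa\vdash\vp$ implies $\ha^*\vdash\vp^*$.
\end{proposition}
\begin{proof}
The property $\ha^*\vdash\nabla\theta\to\theta$ holds when $\theta$ begins with
$\nabla$. It is preserved by $\land$, by $\forall$, and by adding an arbitrary
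antecedent. This gives the first claim.

For the second, translate a natural deduction proof. The rules for
$\land,\to,\forall$ are unchanged. The introduction rules for $\lor,\exists$
follow from the first law in \eqref{eq: nabla}, and their elimination rules
from the second law and the first claim. Since $\bot^*\lr *$, the first claim
also gives the translation of double negation elimination, and hence that of
\emph{ex falso}. An induction axiom is translated into an induction axiom.
Every other axiom has the form $P_1\land\dots\land P_n\to P$ with $n\geq0$ and
all $P_i,P$ prime, and it implies its translation by \eqref{eq: nabla}.
\end{proof}

We adapt two terms from \cite{Lei85} and \cite[Section 2.3]{TvD88}.

\begin{definition}
An $\ha$-formula $\vp$ is {\bf spreading} if $T_k^*\vdash\vp\to\vp^*$, and
{\bf isolating} if $T_k^*\vdash\vp^*\to\nabla\vp$.
\end{definition}

\begin{lemma}[cf. \cite{Fri78,Lei85,Ishi00}]
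\label{lem: basic}
\leavevmode
\begin{enumerate}
\item\label{B: closure} Prime formulas are spreading and isolating. Spreading
formulas are closed under $\land,\lor,\exists,\forall$, and isolating formulas
under $\land,\lor,\exists$.
\item\label{B: imp} If $\vp$ is isolating and $\psi$ is spreading, then
$\vp\to\psi$ is spreading.
\item\label{B: cons} If $\vp$ is isolating, $\psi$ is spreading and
$\pa\vdash\psi\to\vp$, then $T_k\vdash\psi\to\vp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{B: closure}) Each case is immediate from \eqref{eq: nabla}. For example,
if $\vp$ is isolating, then $\nabla\exists x\vp^*$ implies
$\nabla\exists x\nabla\vp$, and hence $\nabla\exists x\vp$.

(\ref{B: imp}) Assume $\vp\to\psi$ and $\vp^*$. We obtain in turn $\nabla\vp$,
$\nabla\psi$, $\nabla\psi^*$ and, by Proposition \ref{prop: sound}, $\psi^*$.

(\ref{B: cons}) By Proposition \ref{prop: sound}, $T_k^*$ proves
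$\psi^*\to\vp^*$, and hence $\psi\to((\vp\to *)\to *)$. In a derivation of the
latter, rename the bound variables and eigenvariables so that none is free in
$\vp$, and replace $*$ by $\vp$. Induction axioms remain induction axioms, and
no other axiom contains $*$. Thus $T_k\vdash\psi\to((\vp\to\vp)\to\vp)$.
\end{proof}

The following lemma is the only place where $\LEM{\Sigma_k}$ is applied.

\begin{lemma}
\label{lem: Sigma}
Every prenex formula is spreading, and every formula in $\Sigma_{k+1}$ is
isolating.
\end{lemma}
\begin{proof}
A quantifier-free $\vp$ is equivalent in $\ha$ to an equation $P$. Then $\vp$
implies $P^*$, which implies $\vp^*$ by Proposition \ref{prop: sound}. So $\vp$
is spreading, and so are all prenex formulas by Lemma
\ref{lem: basic}.(\ref{B: closure}).

Next we show the well-known fact (cf. \cite{ABHK04,FK20}) that, for $m\leq k$,
\begin{equation}
\label{eq: dual}
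T_k\vdash\theta\lor\theta^\perp\qquad\text{for all }\theta\in\Sigma_m\cup\Pi_m.
\end{equation}
This is clear for $m=0$. In the induction step we may assume, by duality, that
$\theta\equiv\exists\bar x\,\eta$ with $\eta\in\Pi_{m-1}$. By $\LEM{\Sigma_k}$,
either $\theta$ or $\forall\bar x\,\neg\eta$ holds. In the latter case the
induction hypothesis gives $\forall\bar x\,\eta^\perp$, which is
$\theta^\perp$.

Now let $\pi\in\Pi_k$, and assume $\pi^*$ in $T_k^*$. By \eqref{eq: dual}, we
have $\pi$ or $\pi^\perp$. In the first case $\nabla\pi$ holds. In the second
we have $(\pi^\perp)^*$, because $\pi^\perp$ is spreading. The translation of
the theorem $\neg(\pi\land\pi^\perp)$ then yields $\nabla\bot$, and again
$\nabla\pi$ holds. Thus $\pi$ is isolating, and so is $\exists\bar x\,\pi$ by
Lemma \ref{lem: basic}.(\ref{B: closure}).
\end{proof}

We come to the main step, in which the conservation statement Lemma
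\ref{lem: basic}.(\ref{B: cons}) is applied during the induction.

\begin{lemma}
\label{lem: key}
Every formula in $\Q_{k+1}$ is spreading, and every formula in $\J_{k+1}$ is
isolating.
\end{lemma}
\begin{proof}
We prove both claims together by induction on the formula $\theta$. If
$\theta\in\Q_{k+1}$, the induction hypothesis and Lemma
\ref{lem: basic}.(\ref{B: closure},\,\ref{B: imp}) cover every clause defining
$\Q_{k+1}$.

Let $\theta\in\J_{k+1}$. By Lemma \ref{lem: J}.(\ref{J: sub}), the induction
hypothesis and Lemma \ref{lem: basic}.(\ref{B: closure}), only two cases
remain: $\theta\equiv\forall x\vp$ and $\theta\equiv\psi\to\vp$, where $\vp$ is
isolating and $\psi$ is spreading. By Lemma \ref{lem: J}.(\ref{J: prenex}),
choose $\sigma\in\Sigma_{k+1}$ with $\pa\vdash\theta\lr\sigma$. It is both
spreading and isolating by Lemma \ref{lem: Sigma}. We claim that
\begin{equation}
\label{eq: half}
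T_k\vdash\sigma\to\theta.
\end{equation}

Case of $\theta\equiv\forall x\vp$: We may assume that $x$ is not free in
$\sigma$, by substituting $0$ for it. Since $\pa$ proves $\sigma\to\vp$, so
does $T_k$ by Lemma \ref{lem: basic}.(\ref{B: cons}). Now generalize on $x$.

Case of $\theta\equiv\psi\to\vp$: The formula $\sigma\land\psi$ is spreading.
Since $\pa$ proves $\sigma\land\psi\to\vp$, so does $T_k$ by Lemma
\ref{lem: basic}.(\ref{B: cons}).

This proves \eqref{eq: half}, and therefore $T_k^*$ proves
\[
\theta^*
\underset{\text{Prop.~\ref{prop: sound}}}{\longrightarrow}\sigma^*
\underset{\text{Lemma~\ref{lem: Sigma}}}{\longrightarrow}\nabla\sigma
\underset{\eqref{eq: half}}{\longrightarrow}\nabla\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Only finitely many sentences of $X$ are used, and we can conjoin them to $\psi$
without leaving $\Q_{k+1}$. So assume that $X$ is empty. Since $\J_{k+1}$ is
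closed under $\land$, moving the outer universal quantifiers of $\vp$ to the
front shows that $\vp$ is intuitionistically equivalent to
$\forall\bar x\,\vp_0$, where $\vp_0\in\J_{k+1}$ and no variable in $\bar x$ is
free in $\psi$. Then $\pa\vdash\psi\to\vp_0$. By Lemma \ref{lem: key} and Lemma
\ref{lem: basic}.(\ref{B: cons}), we have $T_k\vdash\psi\to\vp_0$, and hence
$T_k\vdash\psi\to\vp$.
\end{proof}

\begin{remark}
The converse of \eqref{eq: half} is not needed, and it may fail. For $k=0$ and
$\theta\equiv\neg\neg\sigma$, it is Markov's principle for $\sigma$.
\end{remark}

\begin{remark}
Degrees enter the proof only through Lemma \ref{lem: J}. Hence Theorem
\ref{thm: main} remains true, with the same proof, if $\J_{k+1}$ is replaced in
the definitions of $\Q_{k+1}$ and $\V_{k+1}$ by the following class containing
it. Start from the prime formulas, close under $\land,\lor,\exists$, and admit
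$\forall xJ$ and $Q\to J$ whenever they are equivalent in $\pa$ to a formula in
$\Sigma_{k+1}$.
\end{remark}

\section{Consequences for the classes $\E_k$, $\U_k$ and $\F_k$}
\label{sec: EU}

\begin{corollary}[cf. {\cite[Corollary 4.3]{FK23}}]
\label{cor: E}
We have $\E_{k+1}^+\subseteq\J_{k+1}$. Hence $\pa+X$ is
$\E_{k+1}^+$-conservative over $T_k+X$ for any set $X$ of sentences in
$\Q_{k+1}$.
\end{corollary}
\begin{proof}
The inclusions $\E_{k+1}^+\subseteq\J_{k+1}$ and $\U_{k+1}^+\subseteq\R_{k+1}$
follow together by induction on formulas, from (a) and (b) in the proof of
Lemma \ref{lem: PNF} and their duals. Now apply Theorem \ref{thm: main} with
$\psi\equiv(0=0)$.
\end{proof}

The two facts which our proof avoided now follow at once.

\begin{corollary}[cf. \cite{ABHK04,FK21}]
\label{cor: PNF}
The theory $T_k$ proves $\vp\lor\neg\vp$ for all $\vp\in\F_k^+$. Over $T_k$,
each formula in $\E_k^+$ (resp.\ $\U_k^+$) is equivalent to one in $\Sigma_k$
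(resp.\ $\Pi_k$).
\end{corollary}
\begin{proof}
For $\vp$ in $\E_k^+$ or $\U_k^+$, let $\vp'$ be given by Lemma \ref{lem: PNF}.
The formulas $\vp\lor\neg\vp$ and $\vp\lr\vp'$ in question are theorems of
$\pa$ in $\F_k^+\subseteq\J_{k+1}$, so Theorem \ref{thm: main} applies.
\end{proof}

\begin{remark}
The normal form theorem \cite[Theorem 5.3]{FK21} is sharper, since it uses
principles weaker than $\LEM{\Sigma_k}$. Corollary \ref{cor: PNF} is the
version used in \cite[Section 3]{FK23}.
\end{remark}

\section{Characterizations of conservativity by axioms and rules}
\label{sec: optimal}

We finish with the converse of Theorem \ref{thm: main}. As in \cite{FK23}, it
comes from the formulas $\theta\lor\theta^\perp$. Let $\Sigma_k\lor\Pi_k$ be the
class of formulas $\vp\lor\psi$ with $\vp\in\Sigma_k$ and $\psi\in\Pi_k$.

\begin{theorem}[cf. {\cite[Theorem 5.9]{FK23}}]
Let $\ha\subseteq T\subseteq\pa$, let $X$ be a set of sentences in $\Q_{k+1}$,
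and put $S:=T+X$. Let $\Gamma$ be any one of
\[
\V_{k+1},\quad\Pi_{k+2},\quad\Sigma_{k+1},\quad\E_{k+1},\quad\F_k,\quad
\Sigma_k\lor\Pi_k.
\]
Then the following are equivalent:
\begin{enumerate}
\item\label{C: LEM} $S\vdash\LEM{\Sigma_k}$;
\item\label{C: cons} $\pa+X$ is $\Gamma$-conservative over $S$;
\item\label{C: DNE} $S\vdash\neg\neg\vp$ implies $S\vdash\vp$, for all
$\vp\in\Sigma_{k+1}$;
\item\label{C: DML} $S\vdash\neg(\vp\land\psi)$ implies
$S\vdash\vp^\perp\lor\psi^\perp$, for all $\vp,\psi\in\Pi_{k+1}$;
\item\label{C: CD} $S\vdash\forall x(\vp\lor\psi)\to\vp\lor\forall x\psi$, for
all $\vp,\psi\in\Sigma_k$ with $x$ not free in $\vp$;
\item\label{C: CDR} $S\vdash\forall x(\vp\lor\psi)$ implies
$S\vdash\vp\lor\forall x\psi$, for all $\vp,\psi$ as in (\ref{C: CD}).
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (\ref{C: LEM}). All six classes are contained in $\V_{k+1}$ (for
$\E_{k+1}$, by Corollary \ref{cor: E}), so Theorem \ref{thm: main} gives
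(\ref{C: cons}). It also gives (\ref{C: DNE}) and (\ref{C: DML}), whose
conclusions lie in $\J_{k+1}$ and follow classically from their premises.
Deciding $\vp$ gives (\ref{C: CD}), and (\ref{C: CD}) implies (\ref{C: CDR}).

For the converses, it suffices to prove
$\delta_\theta:\equiv\theta\lor\theta^\perp$ in $S$ for every
$\theta\in\Sigma_k$, since $\theta^\perp$ implies $\neg\theta$. We first note
that $\delta_\theta$ is equivalent in $\ha$ to a member of each of the six
classes. It belongs to $\Sigma_k\lor\Pi_k$, and to
$\F_k^+\subseteq\V_{k+1}$. Conjoining $0=0$ under a suitable string of dummy
quantifiers puts it in $\F_k$, or in $\E_{k+1}$. Finally, by dummy quantifiers
and renaming, write $\theta$ and $\theta^\perp$ as $\mathbf{Q}\alpha$ and
$\mathbf{Q}\beta$ with one and the same $\Sigma_{k+1}$ prefix $\mathbf{Q}$.
Since $z=0$ is decidable, for a new variable $z$ we have
\[
\ha\vdash\delta_\theta\lr
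\exists z\,\mathbf{Q}\bigl((z=0\land\alpha)\lor(z\neq0\land\beta)\bigr),
\]
and the right-hand side is in $\Sigma_{k+1}\subseteq\Pi_{k+2}$.

Under (\ref{C: cons}), we obtain $S\vdash\delta_\theta$ from
$\pa\vdash\delta_\theta$. Under (\ref{C: DML}), we obtain it from
$\ha\vdash\neg(\theta\land\theta^\perp)$, as $\theta,\theta^\perp\in\Pi_{k+1}$.

Under (\ref{C: DNE}) or (\ref{C: CDR}), we show $S\vdash\delta_\theta$ for
$\theta\in\Sigma_m$ by induction on $m\leq k$. The case $m=0$ is clear. For
$m>0$, contract the first block of quantifiers by pairing, so that
$\theta\equiv\exists x\eta$ with $\eta\in\Pi_{m-1}$. The induction hypothesis
for $\eta^\perp$ gives $S\vdash\eta\lor\eta^\perp$, and hence
\[
S\vdash\forall x(\theta\lor\eta^\perp).
\]
As $\theta,\eta^\perp\in\Sigma_k$, the rule (\ref{C: CDR}) turns this into
$\delta_\theta$. The same formula also implies $\neg\theta\to\theta^\perp$, and
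therefore $\neg\neg\delta_\theta$. So the rule (\ref{C: DNE}), applied to the
$\Sigma_{k+1}$ form of $\delta_\theta$, gives $\delta_\theta$ as well.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABHK04}
Y.~Akama, S.~Berardi, S.~Hayashi, and U.~Kohlenbach.
\newblock An arithmetical hierarchy of the law of excluded middle and related
principles.
\newblock In {\em Proceedings of LICS 2004}, pages 192--201, 2004.

\bibitem{Ber04}
S.~Berardi.
\newblock A generalization of a conservativity theorem for classical versus
intuitionistic arithmetic.
\newblock {\em Mathematical Logic Quarterly}, 50(1):41--46, 2004.

\bibitem{Fri78}
H.~Friedman.
\newblock Classically and intuitionistically provably recursive functions.
\newblock In {\em Higher Set Theory}, Lecture Notes in Mathematics 669, pages
21--27. Springer, 1978.

\bibitem{FK20}
M.~Fujiwara and T.~Kurahashi.
\newblock Refining the arithmetical hierarchy of classical principles.
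\newblock arXiv:2010.11527, 2020.

\bibitem{FK21}
M.~Fujiwara and T.~Kurahashi.
\newblock Prenex normal form theorems in semi-classical arithmetic.
\newblock {\em Journal of Symbolic Logic}, 86(3):1124--1153, 2021.

\bibitem{FK23}
M.~Fujiwara and T.~Kurahashi.
\newblock Conservation theorems on semi-classical arithmetic.
\newblock {\em Journal of Symbolic Logic}, 88(4):1469--1496, 2023.
\newblock Statement numbers refer to arXiv:2107.11356.

\bibitem{Ishi00}
H.~Ishihara.
\newblock A note on the G\"odel--Gentzen translation.
\newblock {\em Mathematical Logic Quarterly}, 46(1):135--137, 2000.

\bibitem{Lei85}
D.~Leivant.
\newblock Syntactic translations and provably recursive functions.
\newblock {\em Journal of Symbolic Logic}, 50(3):682--688, 1985.

\bibitem{Tro73}
A.~S. Troelstra, editor.
\newblock {\em Metamathematical Investigation of Intuitionistic Arithmetic and
Analysis}.
\newblock Lecture Notes in Mathematics 344. Springer, 1973.

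\bibitem{TvD88}
A.~S. Troelstra and D.~van Dalen.
\newblock {\em Constructivism in Mathematics: An Introduction, Vol.~I}.
\newblock North-Holland, 1988.

\end{thebibliography}
\end{document}
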